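# Localization of the Quantum Sun beyond the Avalanche Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum sun model describes a finite bath of dimension $D$ coupled to a chain of spins with strengths $g\alpha^j$. Avalanche theory puts its ergodicity breaking transition at $\alpha=1/\sqrt2$, and localization has been proved for $\alpha<1/8$. Here we prove many-body localization for every $\alpha<1$, with high probability and uniformly in the length $L$, provided that $g$ is small and $g^2D\le g^\delta$ for some $\delta>0$. Up to the factor $g^\delta$, this is the condition that the bare sun be too small to thermalize the first spin. Every eigenstate is then exponentially localized around polylogarithmically many Fock configurations, the mean entanglement entropy obeys an area law, and the imbalance survives for all times. The bath is arbitrary, the U(1) symmetric model is included, and nothing is assumed about level spacings.

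## 1. Introduction

Generic isolated quantum systems thermalize, as expressed by the eigenstate thermalization hypothesis [1]. Many-body localization (MBL) is the main candidate for a robust exception [2], but strong finite-size drifts leave its fate in the thermodynamic limit unsettled [3]. One threat is the avalanche mechanism [4,5]: a thermal inclusion absorbs neighboring spins and becomes a better bath with each of them.

The quantum sun model [6,7] isolates this mechanism. A bath of dimension $D$ that has absorbed $\ell$ spins is expected to absorb the next one if

$$g^2D\,(2\alpha^2)^{\ell}\gtrsim1. \tag{1}$$

This gives the threshold $\alpha=1/\sqrt2$. Exact diagonalization, reviewed in [3], finds a sharp transition near $\alpha\approx0.76$ and a many-body mobility edge above it [7].

Rigorous results are scarcer. De Roeck and Hannani [8] proved Fock-space localization for $\alpha<1/8$, and Poisson statistics for sufficiently small $\alpha$; see also [9]. For the standard disordered chains, the proof of Imbrie [10] and its recent amendment [11] assume limited level attraction. To our knowledge, localization of the quantum sun has not been established for any $\alpha>1/\sqrt2$, where the model is usually described as ergodic.

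An avalanche, however, has to start. Crowley and Chandran [12] argued that it does not if the bare seed fails to hybridize with the first spin, that is, if $g^2D\ll1$. For $\alpha>1/\sqrt2$ this is far from obvious. The left side of (1) grows without bound, and accidental resonances among infinitely many spins might assemble a larger seed in some configuration. Since eigenstates at the same energy can hybridize, such rare configurations cannot simply be ignored. We prove that no such seed appears, in any eigenstate.

Our method is a multiscale analysis in the tradition of [13]. We weight the spins by their distance from the sun, as in infinite-dimensional KAM theory [14]. We compare the spectra of distant boxes that depend on the same random fields, as in few-particle localization [15]. The main new ingredient is a bound on many simultaneous resonances, strong enough to beat the exponential number of spin configurations.

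We state the results in Sec. 2. In Sec. 3, we show that isolated peaks of an eigenstate produce resonances, and in Sec. 4 we show that resonances are rare. We combine the two facts in Sec. 5 and turn to the dynamics in Sec. 6. Section 7 gives a summary and outlook.

## 2. Quantum Sun

We consider, on $\mathbb C^D\otimes(\mathbb C^2)^{\otimes L}$, the Hamiltonian

$$\hat H=R\otimes\mathbb 1+\sum_{j=1}^L\big(A_j\otimes\hat S_j^++A_j^\dagger\otimes\hat S_j^-\big)+\sum_{j=1}^Lh_j\hat S_j^z,\qquad\|A_j\|\le g\alpha^j. \tag{2}$$

The fields $h_1,h_2,\dots$ are independent. Each has a density bounded by $\kappa$ and supported in an interval of length one. The Hermitian matrix $R$ and the matrices $A_j$ are arbitrary. They may be random if they are independent of the fields.

The U(1) symmetric model of [3,7] has $D=2^N$, $h_j$ uniform on $[1/2,3/2]$, and $A_j=\frac12g_0\alpha^{u_j}\hat S^-_{n_j}$ with $|u_j-j|\le0.2$. The original model [6] has $\hat S^x_{n_j}$ in place of $\hat S^-_{n_j}$. Multiplying the fields by $W$ is equivalent to dividing $g$ and $R$ by $W$, so weak coupling is the same as strong disorder.

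We label configurations of the chain by $x\in\{0,1\}^L$, with $x_j=S^z_j+\frac12$, and write a state as a family of vectors $\psi(x)\in\mathbb C^D$. Put

$$\gamma=\ln(1/g),\qquad a=\ln(1/\alpha),\qquad w_j=\gamma+aj,$$

so that $\|A_j\|\le e^{-w_j}$. The natural distance in Fock space is

$$d(x,y)=|x-y|,\qquad\text{where }|p|=\sum_jw_j|p_j|.$$

**Theorem.** *Fix $\alpha\in(0,1)$, $\kappa\ge1$ and $\delta\in(0,1]$, and let $m=\delta/12$. There are constants $g_*,c,C>0$, depending only on $\alpha,\kappa,\delta$, with the following property. If*

$$g\le g_*\qquad\text{and}\qquad g^2D\le g^\delta, \tag{3}$$

*then there is an event $\mathcal G$ of probability at least $1-g^m$ on which the following hold for all $L$.*

*(a) For every normalized eigenvector $\psi$ there is a set $Z$ of at most $g^{-1}(1+\ln L)^C$ configurations such that, for all $y$,*

$$\|\psi(y)\|\le g^{-3/2}\max_{z\in Z}e^{-2m\,d(y,z)}. \tag{4}$$

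*The entanglement entropy of $\psi$ across any bipartition is at most $C[\gamma+\ln(1+\ln L)]$.*

*(b) For every configuration $\sigma$, every orthonormal eigenbasis and all $y$,*

$$\sum_\psi\|\psi(\sigma)\|\,\|\psi(y)\|\le\exp\Big[C\xi_\sigma-\frac m2\,d(\sigma,y)\Big]. \tag{5}$$

*Here $\xi_\sigma$ is a random variable with $\mathbb P(\xi_\sigma>s)\le2e^{-cs}$ for $s\ge C\gamma$, uniformly in $L$ and $\sigma$.*

Condition (3) allows a sun of up to $(2-\delta)\log_2(1/g)$ spins. Criterion (1) predicts that, for $\alpha>1/\sqrt2$, the constant 2 cannot be increased.

The usual indicators of MBL follow. Start from a configuration $\sigma$, for instance the Néel state, and any state of the sun. Let $p_j(t)$ be the probability that some spin with index at least $j$ is found flipped at time $t$. Let $I(t)=\frac4L\sum_j\langle\hat S_j^z(t)\hat S_j^z(0)\rangle$ be the imbalance. Let $\overline{\mathcal S}$ be the entanglement entropy across a given bipartition, averaged over an eigenbasis.

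**Corollary 1.** *Under (3), with $\mathbb E_{\mathcal G}$ the disorder average conditioned on $\mathcal G$, and uniformly in $L$ and $\sigma$,*

$$\mathbb E_{\mathcal G}\sup_tp_j(t)\le g^{-C}\alpha^{cj},\qquad\mathbb E_{\mathcal G}\inf_tI(t)\ge1-\frac{C\gamma}L,\qquad\mathbb E_{\mathcal G}\,\overline{\mathcal S}\le C\gamma.$$

*The infinite-time average of $\hat S^z_j(t)$ is an integral of motion. Its squared distance from $\hat S_j^z$ in the normalized Hilbert–Schmidt norm has mean at most $g^{-C}\alpha^{cj}$.*

Below the avalanche threshold, condition (3) is no restriction.

**Corollary 2.** *Let $\alpha<1/\sqrt2$, with $g$ and $D$ arbitrary, and choose $\delta$ with $2\alpha^{2-\delta}<1$. For all large $\ell$, the conclusions above hold for the spins $j>\ell$, with $g$ replaced by $g\alpha^\ell$.*

*Proof.* Condition on $h_1,\dots,h_\ell$ and count the first $\ell$ spins as part of the sun. The new parameters $g\alpha^\ell$ and $2^\ell D$ satisfy (3) for large $\ell$. ∎

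Throughout the proofs, $c$ and $C$ denote positive constants that depend only on $\alpha,\kappa,\delta$ and may change from line to line. We always take $g$ sufficiently small in terms of these three parameters.

## 3. Peaks in Fock space

Let $x\oplus j$ be the configuration $x$ with spin $j$ flipped. After an energy shift, the eigenvalue equation reads

$$(R+h\cdot x-E)\,\psi(x)=-\sum_jT_j(x)\,\psi(x\oplus j), \tag{6}$$

where $T_j(x)=A_j$ if $x_j=1$ and $T_j(x)=A_j^\dagger$ otherwise. For $s>0$ we have

$$\sum_je^{-sw_j}\le\frac{g^s}{sa},\qquad\sum_ye^{-s\,d(x,y)}\le\prod_j(1+e^{-sw_j})\le e^{1/(sa)}. \tag{7}$$

Similarly, the number of vectors $p\in\{0,\pm1\}^{\mathbb N}$ with $|p|\le r$ is at most $e^{sr+2/(sa)}$. Optimizing over $s$ bounds it by

$$V(r)=e^{3\sqrt{r/a}}.$$

Each such vector has at most $\sqrt{2r/a}$ nonzero entries. In particular, the ball $B(x,r)=\{y:d(x,y)\le r\}$ has at most $V(r)$ elements. This subexponential growth holds for every $\alpha<1$.

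We fix the constants and length scales

$$k=\Big\lceil\frac{8(2+1/a)}m\Big\rceil,\quad q=6k4^k,\quad K=2q^k,\quad\rho_0=2^{k+3}\gamma,\quad\rho_{n+1}=\rho_n^{6/5}.$$

Since $\rho_0\ge32\gamma/m$,

$$D\le g^{-2}\le e^{mr/16}\qquad\text{for }r\ge\rho_0. \tag{8}$$

Let $\eta=g^3$ and $f(\lambda)=\min\{1,\max\{|\lambda|,\eta\}\}$. For a normalized eigenvector $\psi$ with energy $E$, define

$$F_x=f(R+h\cdot x-E),\qquad\Psi(x)=\|F_x^{1/2}\psi(x)\|.$$

Then $g^{3/2}\|\psi(x)\|\le\Psi(x)\le\|\psi(x)\|$. The weight $F_x$ matters only at the first scale, where it produces the combination $g^2D$.

Call $x$ a *$\nu$-peak* if $\Psi(y)\le e^{\nu d(x,y)}\Psi(x)$ for all $y$, and let $\mathcal P_\nu$ be the set of $\nu$-peaks. These sets shrink as $\nu$ decreases. They control the whole eigenvector:

$$\Psi(y)\le\max_{z\in\mathcal P_\nu}e^{-\nu d(y,z)}\Psi(z). \tag{9}$$

Indeed, by the triangle inequality, any $z$ that maximizes $e^{-\nu d(y,z)}\Psi(z)$ over all configurations is a $\nu$-peak. Our task is therefore to show that there are few peaks.

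Let $H_{x,r}$ be the restriction of $\hat H$ to the configurations in $B(x,r)$. Call $x$ *$(E,r)$-resonant* if $H_{x,r}$ has an eigenvalue within $e^{-mr/4}$ of $E$.

**Lemma 1.** *Let $m\le\nu'<\nu\le3m$, $\rho\ge\rho_0$ and $(\nu-\nu')\Lambda\ge80m$. Suppose that $x\in\mathcal P_{\nu'}$ and that no $z\in\mathcal P_\nu$ lies in the shell $\rho<d(x,z)\le\Lambda\rho$. Then $x$ is $(E,12\rho)$-resonant.*

*Proof.* Put $r=12\rho$ and rescale $\psi$ so that $\Psi(x)=1$. Then $\Psi(z)\le e^{\nu'd(x,z)}$ for all $z$. Take $y$ with $s=d(x,y)\in(r,2r]$ and apply (9). A $\nu$-peak with $d(x,z)\le\rho$ contributes at most

$$e^{-\nu(s-\rho)+\nu'\rho}\le e^{-mr+6m\rho}=e^{-mr/2}.$$

A $\nu$-peak with $d(x,z)>\Lambda\rho$ contributes at most

$$e^{\nu s-(\nu-\nu')d(x,z)}\le e^{6mr-80m\rho}\le e^{-mr/2}.$$

Hence $\Psi(y)\le e^{-mr/2}$.

Now let $y'\in B(x,r)$ and $y=y'\oplus j\notin B(x,r)$. If $w_j\le r$, the bound just proved applies to $y$. If $w_j>r$, we use $\Psi(y)\le e^{(r+w_j)/4}$, which holds because $\nu'\le1/4$. In both cases

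$$e^{-w_j}\Psi(y)\le e^{-w_j/4}e^{-mr/2}.$$

Let $\tilde\psi$ be the restriction of $\psi$ to the ball, so that $\|\tilde\psi\|\ge1$. By (6)–(8),

$$\|(H_{x,r}-E)\tilde\psi\|\le V(r)^{1/2}\,g^{-3/2}\,\frac4a\,e^{-mr/2}\le e^{-mr/4}.$$

This proves the lemma. ∎

## 4. Counting resonances

Call a set of configurations *$n$-sparse* if it does not contain $K$ points whose pairwise distances all lie in $(\rho_n,2\rho_{n+1}]$. We first treat the smallest scale, where the size of the sun enters.

**Lemma 2.** *With probability at least $1-\frac12g^m-g$, the set $\mathcal P_{3m}$ is $0$-sparse for every $L$ and every eigenvector.*

*Proof. Step 1: dangerous energies.* Let $\epsilon_b$ and $|b\rangle$ be the eigenvalues and eigenvectors of $R$. Define

$$\Gamma_j(e)=\sum_{b,b'}\frac{|\langle b|A_j|b'\rangle|^2}{f(\epsilon_b+h_j-e)\,f(\epsilon_{b'}-e)},$$

$$Y_j=\{e:\Gamma_j(e)>2e^{-8mw_j}\},\qquad Y_0=\{e:\operatorname{dist}(e,\operatorname{spec}R)\le2\eta\}.$$

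For $j\ge1$, the set $Y_j$ depends on the single field $h_j$. Condition (3) and $\gamma\le w_j$ give

$$\|A_j\|_{\rm HS}^2\le De^{-2w_j}\le e^{-12mw_j}.$$

Write $1/f=1+\varphi$, where $\varphi\ge0$ and $\int\varphi=2\ln(1/\eta)=6\gamma$. Then

$$\mathbb E\int\big(\Gamma_j(e)-\|A_j\|_{\rm HS}^2\big)\,de\le(12\gamma+36\kappa\gamma^2)\,e^{-12mw_j}.$$

The integrand is nonnegative and exceeds $e^{-8mw_j}$ on $Y_j$. The Lebesgue measure of $Y_j$ therefore satisfies $\mathbb E|Y_j|\le C\gamma^2e^{-4mw_j}$. Also $|Y_0|\le4\eta D\le4g$. By Markov's inequality and (7), with probability at least $1-\frac12g^m$,

$$|Y_j|\le g^{2m}\qquad\text{for all }j\ge0. \tag{10}$$

*Step 2: every peak is dangerous.* We claim that each $x\in\mathcal P_{3m}$ has a label $j$, with $j=0$ or $w_j<8\gamma$, such that

$$E'-h\cdot\tilde x\in Y_j\qquad\text{whenever }|E'-E|\le\eta. \tag{11}$$

Here $\tilde x=x$ if $j=0$, and otherwise $\tilde x$ is $x$ with $x_j$ set to zero.

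If $E-h\cdot x$ is within $\eta$ of $\operatorname{spec}R$, take $j=0$. Otherwise $F_x\le|R+h\cdot x-E|$, and (6) gives

$$\Psi(x)\le\sum_j\big\|F_x^{-1/2}T_j(x)F_{x\oplus j}^{-1/2}\big\|\,\Psi(x\oplus j)\le\Psi(x)\sum_j\Gamma_j(e_j)^{1/2}e^{3mw_j},$$

where $e_j=E-h\cdot x+h_jx_j$. In the second inequality we bounded the operator norm by the Hilbert–Schmidt norm.

Since $\sqrt8\sum_je^{-mw_j}<1$, some $j$ has $\Gamma_j(e_j)>8e^{-8mw_j}$. The trivial bound $\Gamma_j\le\eta^{-2}De^{-2w_j}\le e^{8\gamma-2w_j}$ forces $w_j<8\gamma$. A shift of its argument by at most $\eta$ changes $f$ by at most a factor 2, and hence $\Gamma_j$ by at most a factor 4. This proves (11).

*Step 3: many dangerous points are unlikely.* Suppose that $\mathcal P_{3m}$ contains $2^k$ points with pairwise distances in $(\rho_0,2\rho_1]$. Their nonzero labels have total weight less than $2^k\cdot8\gamma=\rho_0$. The points therefore stay distinct when these coordinates are deleted.

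An affine subspace of dimension $k-1$ contains at most $2^{k-1}$ vertices of a cube. So $k+1$ of the points, $x^0,\dots,x^k$, are affinely independent after the deletion. Let $j_0,\dots,j_k$ be their labels. The vectors $p^i=\tilde x^i-\tilde x^0$, $1\le i\le k$, satisfy $|p^i|\le3\rho_1$ and are linearly independent on the coordinates other than $j_0,\dots,j_k$. By (11),

$$X:=\int de\;\mathbf 1(e\in Y_{j_0})\prod_{i=1}^k\mathbf 1(e-h\cdot p^i\in Y_{j_i})\ge2\eta.$$

Now fix such data $(j_i,p^i)$. Choose $k$ coordinates, different from the labels, on which the $p^i$ have a nonzero determinant, and condition on all other fields. This fixes the sets $Y_{j_i}$. The determinant is an integer, so the vector $(h\cdot p^i)_{i=1}^k$ has conditional density at most $\kappa^k$. The conditional mean of $X$ is thus at most $\kappa^k\prod_{i=0}^k|Y_{j_i}|$.

By Markov's inequality, the probability that both (10) and $X\ge2\eta$ hold is at most $\kappa^kg^{2mk-3}$. The number of possible data, for all $L$ together, is at most

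$$(1+8\gamma/a)^{k+1}V(3\rho_1)^k\le e^{C\gamma^{3/5}}.$$

Since $2mk\ge32$, the union of these events has probability at most $g$. As $K\ge2^k$, the lemma follows. ∎

At larger scales, the spectrum of $H_{x,r}$ depends nontrivially on the orientations of up to $r/a$ spins. A single resonance has probability about $e^{-mr/4}$, which cannot compensate for the $2^{r/a}$ possibilities. However, $k$ simultaneous resonances can.

**Lemma 3.** *Let $r\ge\rho_0$.*

*(i) With probability at least $1-e^{-r}$, there are no $L$ and $E$ for which $q^k$ configurations, with pairwise distances in $(qr,r^{3/2}]$, are all $(E,r)$-resonant.*

*(ii) Fix $L$ and $\sigma$. With probability at least $1-e^{-mr/10}$, there is no $E$ for which two configurations in $B(\sigma,r^{3/2})$, at distance greater than $24r$, are both $(E,r)$-resonant.*

*Proof. Step 1: independent directions.* Let $\mathcal F_0$ be a family of $q^k$ configurations with pairwise distances in $(qr,r^{3/2}]$. For $l=1,\dots,k$, pick distinct $y,y'\in\mathcal F_{l-1}$ and define $v^l\in\mathbb R^L$ by

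$$v^l_j=\frac{w_j\,(y'_j-y_j)}{d(y,y')}.$$

The function $z\mapsto v^l\cdot(z-y)$ maps all configurations into $[0,1]$. It equals 0 at $y$ and 1 at $y'$.

Divide $[0,1]$ into $q$ equal intervals. Choose one that receives the largest part of $\mathcal F_{l-1}$, and call that part $\mathcal F_l$. Then $|\mathcal F_l|\ge q^{k-l}$. One of $y,y'$ is mapped to distance at least $1/3$ from the chosen interval; call it $x^l$. Finally, pick $x^0\in\mathcal F_k$.

For $i>l$, both $x^i$ and $x^0$ belong to $\mathcal F_l$. Hence the $k\times k$ matrix $J_{il}=v^l\cdot(x^i-x^0)$ satisfies

$$|J_{il}|\le1,\qquad|J_{ll}|\ge\tfrac13,\qquad|J_{il}|\le1/q\quad\text{for }i>l.$$

By back substitution, the upper triangular part of $J$ has an inverse of norm at most $4^k$ in the maximum norm. Consequently,

$$\|J\theta\|_\infty\ge(4^{-k}-k/q)\,\|\theta\|_\infty\qquad\text{for all }\theta\in\mathbb R^k. \tag{12}$$

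*Step 2: probability for a fixed tuple.* For each $i=0,\dots,k$, select an eigenvalue $\lambda_i(h)$ of $H_{x^i,r}$ by its rank in increasing order. Put $\Phi(h)=(\lambda_i(h)-\lambda_0(h))_{i=1}^k$. If all these eigenvalues lie within $e^{-mr/4}$ of a common energy, then $h$ belongs to

$$\mathcal B=\{h:\|\Phi(h)\|_\infty\le2e^{-mr/4}\}.$$

Shift $h$ by $v(\theta)=\sum_l\theta_lv^l$. This adds the diagonal term $v(\theta)\cdot z$ to the Hamiltonian. Since $|v^l_j|\le w_j/(qr)$, this term differs on $B(x^i,r)$ from the constant $v(\theta)\cdot x^i$ by at most $k\|\theta\|_\infty/q$. Weyl's inequality and (12) give, for every $h$,

$$\|\Phi(h+v(\theta))-\Phi(h)\|_\infty\ge(4^{-k}-3k/q)\,\|\theta\|_\infty=\tfrac12\,4^{-k}\|\theta\|_\infty.$$

For fixed $h$, the set of $\theta$ with $h+v(\theta)\in\mathcal B$ therefore has diameter at most $8\cdot4^ke^{-mr/4}$ in the maximum norm. Its volume is at most $Ce^{-kmr/4}$.

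Let $\mathcal T$ be the union of the supports of the $v^l$, so that $|\mathcal T|\le Cr^{3/4}$. Condition on the fields outside $\mathcal T$. The remaining fields lie in a unit cube $Q$; let $Q'$ be the concentric cube of side 3. For $\theta\in[0,1/k]^k$, every entry of $v(\theta)$ has modulus at most one, so

$$|\mathcal B\cap Q|\le\big|\{h\in Q':h+v(\theta)\in\mathcal B\}\big|.$$

Averaging over these $\theta$ gives $\mathbb P(\mathcal B)\le C(3\kappa)^{|\mathcal T|}e^{-kmr/4}$. There are at most $(DV(r))^{k+1}$ choices of eigenvalues. Using (8), we obtain

$$\mathbb P\big(x^0,\dots,x^k\text{ are }(E,r)\text{-resonant for a common }E\big)\le e^{-kmr/8+Cr^{3/4}}. \tag{13}$$

*Step 3: union bound.* Only spins $j\le\ell:=\min\{L,\lfloor r/a\rfloor\}$ can flip within a ball of radius $r$. The other spins enter $H_{x,r}$ through the scalar $\sum_{j>\ell}h_jx_j$. The event in (13) is therefore determined by $\ell$, the first $\ell$ entries of $x^0$, and the differences $x^i-x^0$.

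These data take at most $2^{r/a+1}V(r^{3/2})^k$ values, for all $L$ together. Since $km/8\ge2+1/a$, the total probability is at most $e^{-2r+Cr^{3/4}}\le e^{-r}$. This proves (i).

For (ii), repeat Step 2 with $k=1$ and $q=24$. Take the two configurations as $x^0=y$ and $x^1=y'$, so that $J=1$. Summing (13) over at most $V(r^{3/2})^2$ pairs gives $e^{-mr/8+Cr^{3/4}}\le e^{-mr/10}$. ∎

## 5. Localization of all eigenstates

We now carry sparseness from one scale to the next, at a small cost in the decay rate. Define

$$\Lambda_n=\rho_n^{1/(20K)},\qquad\nu_0=3m,\qquad\nu_{n+1}=\nu_n-\frac{80m}{\Lambda_n},$$

$$r_{n,i}=12\rho_n\Lambda_n^i\qquad(0\le i<4K).$$

For small $g$, we have $\Lambda_n\ge12q$ and $\sum_n80/\Lambda_n\le1$. Thus $\nu_n\ge2m$ for all $n$. Since $\rho_n\Lambda_n^{4K}=\rho_{n+1}$ and $\rho_{n+2}=\rho_n^{36/25}$, we also have

$$qr_{n,i}\le\rho_{n+1},\qquad2\rho_{n+2}\le r_{n,i}^{3/2}. \tag{14}$$

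Let $\mathcal G$ be the event that the conclusion of Lemma 2 holds, and that the conclusion of Lemma 3(i) holds for every $r_{n,i}$. As $\sum_{n,i}e^{-r_{n,i}}\le g$, its probability is at least $1-g^m$.

**Lemma 4.** *On $\mathcal G$, the set $\mathcal P_{\nu_n}$ is $n$-sparse for every $n$, every $L$ and every eigenvector.*

*Proof.* The case $n=0$ is Lemma 2. Assume the claim for $n$, and let $x\in\mathcal P_{\nu_{n+1}}$. Consider the $4K$ shells

$$\rho_n\Lambda_n^i<d(x,z)\le\rho_n\Lambda_n^{i+1},\qquad0\le i<4K.$$

Two points in different shells of the same parity are at a distance in $(\rho_n,2\rho_{n+1}]$. By $n$-sparseness, fewer than $K$ shells of each parity meet $\mathcal P_{\nu_n}$. So at least half of the shells are empty, and Lemma 1 shows that $x$ is $(E,r_{n,i})$-resonant for at least half of the indices $i$.

Suppose that $\mathcal P_{\nu_{n+1}}$ had $K$ points with pairwise distances in $(\rho_{n+1},2\rho_{n+2}]$. Then, for some $i$, at least $K/2=q^k$ of them would be $(E,r_{n,i})$-resonant. By (14), this is excluded on $\mathcal G$. ∎

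*Proof of part (a).* Take $Z=\mathcal P_{2m}$. Then (4) follows from (9).

The set $Z$ lies in every $\mathcal P_{\nu_n}$, so it is $n$-sparse for all $n$. Consider its part inside any ball of radius $\rho_{n+1}$. A maximal subset of this part with pairwise distances greater than $\rho_n$ has fewer than $K$ points. Hence this part is covered by $K$ balls of radius $\rho_n$.

The Fock space has diameter at most $L(\gamma+aL)$. This is at most $\rho_n$ as soon as $(6/5)^n\ge1+2\ln L$. Iterating the covering from the smallest such $n$, we find

$$|Z|\le K^nV(\rho_0)\le g^{-1}(1+\ln L)^C.$$

The entanglement entropy is at most the Shannon entropy of $\psi$ in a product basis. That is in turn at most the Rényi entropy of order $1/2$. Therefore

$$\mathcal S(\psi)\le\ln D+2\ln\|\psi\|_1,\qquad\|\psi\|_1:=\sum_y\|\psi(y)\|. \tag{15}$$

By (4) and (7), $\|\psi\|_1\le Cg^{-3/2}|Z|$, which gives the entropy bound. ∎

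## 6. Memory of the initial state

Part (a) allows an eigenstate to have several distant peaks. We now show that, seen from a prescribed configuration $\sigma$, each eigenstate has a single center. The passage from this property to dynamical localization follows the approach of [16]. We work on $\mathcal G$.

*Proof of part (b). Step 1: sparseness at every scale.* Let $\rho\ge\rho_0$. Any subset of $\mathcal P_{2m}$ with pairwise distances in $(\rho,\rho^{6/5}]$ has fewer than $K^2$ points.

To see this, choose $n$ with $\rho_n\le\rho<\rho_{n+1}$. By $(n+1)$-sparseness, the subset is covered by fewer than $K$ balls of radius $\rho_{n+1}$. By $n$-sparseness, each of these balls contains fewer than $K$ of its points.

*Step 2: a common resonant scale.* Put $r_i=12\cdot80^i\rho_0$ and $M=4K^2$. Around an $m$-peak $x$, consider the shells

$$80^i\rho_0<d(x,z)\le80^{i+1}\rho_0$$

for $M$ consecutive values of $i\ge0$. For small $g$, we have $2\cdot80^M\le\rho_0^{1/5}$. Step 1 and the parity argument of Lemma 4 then show that fewer than $2K^2$ of these shells meet $\mathcal P_{2m}$.

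Apply Lemma 1 with $\nu=2m$, $\nu'=m$ and $\Lambda=80$. It follows that, among any $M$ consecutive scales $r_i$, there is one at which two given $m$-peaks are both resonant.

*Step 3: a single center.* Let $\xi_\sigma$ be the smallest $r_i$ such that the conclusion of Lemma 3(ii) holds at all scales $r_{i'}$ with $i'\ge i$. Then

$$\mathbb P(\xi_\sigma>r_i)\le\sum_{i'\ge i}e^{-mr_{i'}/10}\le2e^{-mr_i/10},$$

which is the tail bound in the theorem. Since $\xi_\sigma\ge\gamma$, we may absorb constants and multiples of $\gamma$ into $C\xi_\sigma$.

Let $z=z_\psi$ be a maximum point of $\Psi$; it is an $m$-peak. Let $x$ be any other $m$-peak, and put $\Delta=d(z,x)$. We claim that

$$\Delta\le C\big(\xi_\sigma+d(\sigma,z)^{2/3}\big). \tag{16}$$

We may assume that $\Delta>24\cdot80^M\xi_\sigma$. Take the largest $i$ with $24\cdot80^Mr_i<\Delta$. Then $r_i\ge\xi_\sigma$ and $r_i\ge c\Delta$. By Step 2, both $z$ and $x$ are $(E,r)$-resonant at one of the scales $r\in\{r_i,\dots,r_{i+M-1}\}$, and $24r<\Delta$.

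By the definition of $\xi_\sigma$, one of the two points lies outside $B(\sigma,r^{3/2})$. Hence $d(\sigma,z)+\Delta>(c\Delta)^{3/2}$. Since $\Delta\ge\rho_0$ is large, this implies (16).

Combine (16) with (9), and use $Cs^{2/3}\le s/8+C'$. For every eigenvector and every $y$, we obtain

$$\|\psi(y)\|\le\exp\Big[C\xi_\sigma+\frac m8\,d(\sigma,z_\psi)-m\,d(y,z_\psi)\Big]. \tag{17}$$

*Step 4: summation over eigenvectors.* Suppose that $d(\sigma,z_\psi)\le s$. By (17) and (7), at least half of the weight $\sum_y\|\psi(y)\|^2$ lies in $B(\sigma,C(\xi_\sigma+s))$. Taking the trace of the projection on this ball shows that an orthonormal basis contains at most

$$2D\,V\big(C(\xi_\sigma+s)\big)\le e^{C\xi_\sigma+ms/8}$$

such eigenvectors. On the other hand, (17) and the triangle inequality give

$$\|\psi(\sigma)\|\,\|\psi(y)\|\le\exp\Big[C\xi_\sigma-\frac m2\,d(\sigma,y)-\frac m4\,d(\sigma,z_\psi)\Big].$$

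Group the eigenvectors by the integer part of $d(\sigma,z_\psi)$ and sum the geometric series. This yields (5). ∎

*Proof of Corollary 1.* At any time, the component of the evolved state on the configuration $y$ has norm at most the left side of (5). If $y$ differs from $\sigma$ at an index at least $j$, then $d(\sigma,y)\ge w_j$. By (7),

$$\sup_tp_j(t)\le\min\big\{1,\;e^{C\xi_\sigma-mw_j/2}\big\}.$$

Split the average according to whether $C\xi_\sigma\le mw_j/4$. The tail bound on $\xi_\sigma$ and $\mathbb P(\mathcal G)\ge1/2$ give the first estimate.

The second estimate follows from $I(t)\ge1-\frac2L\sum_jp_j(t)$ and $\sum_j\min\{1,g^{-C}\alpha^{cj}\}\le C\gamma$.

The squared normalized Hilbert–Schmidt norm of $\hat S_j^z(t)-\hat S_j^z$ equals the probability that spin $j$ is flipped, averaged over a product basis. By convexity, the first estimate therefore bounds the distance of the time average from $\hat S_j^z$.

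Finally, for each $\sigma$ the weights $\|\psi(\sigma)\|^2/D$ sum to one over the eigenbasis. Jensen's inequality, (5) and (7) give

$$\sum_\psi\frac{\|\psi(\sigma)\|^2}D\ln\|\psi\|_1\le\ln\sum_y\sum_\psi\|\psi(\sigma)\|\,\|\psi(y)\|\le C\xi_\sigma.$$

Averaging over $\sigma$ makes the weights uniform over the eigenbasis. By (15), $\overline{\mathcal S}\le2\gamma+C\,2^{-L}\sum_\sigma\xi_\sigma$, and $\mathbb E_{\mathcal G}\,\xi_\sigma\le C\gamma$ completes the proof. ∎

## 7. Conclusions

We have proved that a sun with $g^2D\le g^\delta$ and small $g$ leaves the chain localized, however slowly the exponential couplings decay. For a fixed sun, the localized region therefore extends towards $\alpha=1$ as the disorder grows. The result covers all energies and all magnetization sectors. In this regime there is no many-body mobility edge, so the boundary $\alpha_c(\varepsilon)$ discussed in [3,7] cannot be independent of the coupling strength. At best, it describes suns that are able to start an avalanche.

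Several questions remain open.

- Our $g_*$ is extremely small. The theorem does not reach the parameters $g_0=1$, $N=3$, $\alpha\approx0.76$ of the simulations, and it does not conflict with them.
- We have not proved that an avalanche does start when $g^2D\gg1$. The optimality of the power of $g$ in (3) rests on the heuristic criterion (1).
- We have not treated level statistics. For small $\alpha$, Ref. [8] obtains Poisson statistics and an $L$-independent participation number for every eigenstate, where our bound is polylogarithmic. It would be interesting to know whether these two properties persist for $\alpha>1/\sqrt2$.
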